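\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\h}{\widehat{h}_E}
\newcommand{\Me}{M_e^E(v)}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal exponent for heights of points\\ with bounded ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an elliptic curve $E$ over a number field $K$ has split multiplicative reduction at $v$, and consider the points whose ramification indices above $v$ are at most $e$. Pottmeyer showed that their non-zero N\'eron--Tate heights are $\gg (e!)^{-2}$ and that $O((e!)^3)$ of them are torsion. We prove that the infimum of the non-zero heights is $e^{-3+o(1)}$ as soon as $E$ has one supersingular place. This covers all such curves over $\Q$, or over any number field with a real embedding. For every $K$ we show that the number of torsion points has exact order $e^3$, with an effective bound that depends on $E$ only through the valuation of its $j$-invariant at $v$. The same results follow for Latt\`es maps.
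\end{abstract}

\section{Introduction}

The N\'eron--Tate height $\h$ of an elliptic curve $E$ over a number field $K$ takes arbitrarily small positive values, as one sees by dividing a non-torsion point by large integers. If $E$ has multiplicative reduction at a place $v$, such small values can only be reached at the price of ramification above $v$. We ask how much ramification is needed.

\begin{Definition}
For $e\geq1$ let $\Me$ be the set of all $P\in E(\Kb)$ such that every place of $K(P)$ above $v$ has ramification index at most $e$ over $v$. A \emph{supersingular place} of $E$ is a finite place of $K$ at which $E$ has potentially good supersingular reduction.
\end{Definition}

Assume that $E$ has split multiplicative reduction at $v\mid p$. Write $j$ for its $j$-invariant and put $N=\ord_v(j^{-1})$. An argument of Baker \cite{Ba03} shows that $\h$ has a positive lower bound on $\Me\setminus E_{\rm tor}$. The main theorem of Pottmeyer \cite[Theorem 4.1]{Po15} gives an explicit bound of order $(e!)^{-2}$. Plessis and Sahoo \cite{PS25}, who also treat abelian varieties, replaced $e!$ by the least common multiple of the ramification indices. When $K(P)/K$ is Galois both papers give the order $e^{-2}$, but on the whole of $\Me$ their bounds decay at least exponentially. Table \ref{tab} compares them with ours.

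\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Order of the bound & Further hypothesis & Reference\\ \hline\hline
$(e!)^{-2}$ & none & Pottmeyer \cite{Po15}\\ \hline
$\mathrm{lcm}(1,\dots,e)^{-2}$ & none & Plessis, Sahoo \cite{PS25}\\ \hline
$e^{-4}$ & none & Proposition \ref{four}\\ \hline
$e^{-3-o(1)}$ (optimal exponent) & a supersingular place & Theorem \ref{A}\\ \hline
\end{tabular}
\caption{Lower bounds for $\h$ on $\Me\setminus E_{\rm tor}$}\label{tab}
\end{table}

\begin{Theorem}\label{A}
Suppose that $E/K$ has split multiplicative reduction at $v$ and has a supersingular place. There are effectively computable $c,C>0$, independent of $e$, such that for all $e\geq1$
\[
\frac{c}{e^3}\exp\bigl(-C\sqrt{\log 3e}\,\bigr)\ \leq\ \inf_{P\in\Me\setminus E_{\rm tor}}\h(P)\ \leq\ \frac{C}{e^3}.
\]
\end{Theorem}

By a theorem of Elkies \cite{El89}, supersingular places exist whenever $\Q(j)$ has a real embedding, and they are expected to exist always. The lower bound holds for every non-torsion point, whatever its degree. No finite set has to be removed.

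The second half of Pottmeyer's theorem bounds the number of torsion points in $\Me$ by about $(e!\,N\mathfrak c)^3$, where $\mathfrak c$ grows linearly with the height of $j$. We find the true order in $e$ and remove the height of $j$ altogether. Put
\[
\Theta(n)=\prod_{\ell\mid n,\ \ell\text{ prime}}(1-\ell^{-1/2})^{-2},
\]
so that $\Theta(n)=O_\varepsilon(n^\varepsilon)$ for every $\varepsilon>0$.

\begin{Theorem}\label{B}
There is an effectively computable constant $C(K,v)$ such that for every $E/K$ with split multiplicative reduction at $v$ and every $e\geq1$
\[
\tfrac15N_0^2\,e^3\ \leq\ |E_{\rm tor}\cap\Me|\ \leq\ C(K,v)\,\Theta(N)\,N^2e^3,
\]
where $N_0$ is the prime-to-$p$ part of $N$.
\end{Theorem}

Thus the exponents of $e$ and of $N$ are both best possible.

The exponent $3$ in Theorem \ref{A} has the following source. Tate's uniformization maps $\Me$ to rescaled Farey fractions of order $e$ on a circle, and the least energy of a probability measure on this set is proportional to the sum of the cubes of its gaps. We pass from energy to height by the averaging method of Hindry and Silverman \cite{HS90}, in the form developed by Baker and Petsche \cite{BP05}. This settles the points of degree $\gg e^3\log 3e$. For the other points we use the recent Lehmer-type bound of Mello \cite{Me26}. Since that paper is a preprint, we include a short proof of his bound. The points showing optimality come from a construction in the spirit of Rumely's Fekete--Szeg\H{o} theorem with local rationality conditions \cite{Ru13}. Theorem \ref{B} does not use heights. It rests on an average over the Galois group, on the method of isogeny characters of Serre, Mazur and Momose (see \cite{Mo95}), and on Merel's theorem.

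The statement one would like best is $\h\geq c\,e^{-3}$ on $\Me\setminus E_{\rm tor}$, with no supersingular hypothesis. We do not prove this. With a supersingular place we get it outside $e^{o(1)}$ Galois orbits, and without one our exponent for all points is $4$.

Section \ref{local} collects what we need about local heights, and Section \ref{aux} contains four lemmas. Sharper forms of the two theorems are stated and proved in Section \ref{main}. Section \ref{further} treats potentially multiplicative reduction, Latt\`es maps, and curves for which no supersingular place is known.

\section{Local heights and Tate curves}\label{local}

Let $d=[K:\Q]$ and $G=\Gal(\Kb/K)$, with Haar probability measure $d\sigma$. For each place $w$ of $K$ we fix an embedding $\Kb\subset\Kb_w$. The absolute value $|\cdot|_w$ extends a standard one on $\Q$, and $n_w=[K_w:\Q_w]/d$. For finite $w$, the residue field is $k(w)$ and the maximal unramified extension of $K_w$ is $K_w^{nr}$.

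We normalize $\h$ and the local heights $\lambda_w$ as in \cite[Chapter VI]{Si94}. Then
\begin{equation}\label{dec}
\h(P)=\sum_w n_w\int_G\lambda_w(\sigma P)\,d\sigma\qquad(P\neq O).
\end{equation}
For archimedean $w$, the function $\lambda_w$ is the Green function of $E(\mathbb C)=\mathbb C/\Lambda$. It has mean zero and non-negative Fourier coefficients, it equals $-\log|z|+O(1)$ near $0$, and its Laplacian is constant off $\Lambda$.

Let $B$ be the function on $\R/\Z$ given by $B(t)=t^2-t+\frac16$ for $0\leq t\leq1$. For finite $w$ put $L_w=\log\max\{1,|j|_w\}$. By \cite[VI.4]{Si94},
\begin{equation}\label{nonarch}
\lambda_w(P)=i_w(P)+\tfrac12L_wB(r_w(P)),
\end{equation}
with the following notation.
\begin{itemize}
\item If $L_w=0$, take a model with good reduction over $\Kb_w$, with formal parameter $z$. Then $r_w=0$. We have $i_w(P)=-\log|z(P)|_w$ if $P$ reduces to $O$, and $i_w(P)=0$ otherwise.
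\item If $L_w>0$, then $E(\Kb_w)=\Kb_w^\times/q^{\Z}$ with $-\log|q|_w=L_w$. Represent $P$ by $u$ with $|q|_w<|u|_w\leq1$. Then $r_w(P)=\log|u|_w/\log|q|_w\in\R/\Z$ and $i_w(P)=-\log|1-u|_w$.
\end{itemize}
In both cases $r_w$ is a homomorphism and $i_w\geq0$. With $i_w(O)=\infty$ we have $i_w(P-Q)\geq\min\{i_w(P),i_w(Q)\}$.

The \emph{energy} of a finitely supported real measure $\mu$ on $\R/\Z$ is
\begin{equation}\label{fourier}
\Phi(\mu)=\sum_{s,t}\mu(s)\mu(t)B(s-t)=\sum_{k\neq0}\frac{|\widehat\mu(k)|^2}{2\pi^2k^2}\ \geq0.
\end{equation}
For a finitely supported probability measure $\nu$ on $E(\Kb)$, let $\Phi_w(\nu)$ be the energy of its image under $r_w$, and put
\[
I_w(\nu)=\sum_{P\neq Q}\nu(P)\nu(Q)\,i_w(P-Q)\ \geq0.
\]
The next result is a weighted form of the discrepancy inequality of \cite{BP05}. Its archimedean part goes back to Elkies.

\begin{Proposition}\label{energy}
There is an effectively computable $C_0=C_0(E/K)$ with the following property. If $\nu$ is a finitely supported $G$-invariant probability measure on $E(\Kb)$ and $\sum_P\nu(P)^2\leq\delta\leq1$, then
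\[
\sum_{w\nmid\infty}n_w\Bigl(\tfrac12L_w\Phi_w(\nu)+I_w(\nu)\Bigr)\leq2\sum_P\nu(P)\h(P)+C_0\,\delta\log\frac3\delta.
\]
\end{Proposition}

\begin{proof}
Put $S_w=\sum_{P\neq Q}\nu(P)\nu(Q)\lambda_w(P-Q)$. Since $\nu$ is invariant and $\h$ is a positive semidefinite quadratic form, \eqref{dec} gives
\[
\sum_wn_wS_w=\sum_{P,Q}\nu(P)\nu(Q)\h(P-Q)\leq2\sum_P\nu(P)\h(P).
\]
For finite $w$ we get $S_w\geq I_w(\nu)+\frac12L_w(\Phi_w(\nu)-\delta/6)$ from \eqref{nonarch}.

Let $w$ be archimedean. Let $\rho$ be the uniform probability measure on a small circle $|z|=\varepsilon$, and put $\lambda'=\lambda_w*\rho*\rho$. This function is continuous with non-negative Fourier coefficients, so it is positive definite. Also $\lambda'(0)=\log(1/\varepsilon)+O(1)$. For a suitable constant $a$ the function $\lambda_w(z)-a|z|^2$ is superharmonic on $\mathbb C$, whence $\lambda'\leq\lambda_w+2a\varepsilon^2$. Therefore $S_w\geq-\delta(\log(1/\varepsilon)+O(1))-2a\varepsilon^2$. Take for $\varepsilon$ a small fixed multiple of $\sqrt\delta$, and sum over $w$.
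\end{proof}

We will also need a formula for the heights of the zeros of a function. Let $V_n\subset K(E)$ be the Riemann--Roch space of $n(O)$. For non-zero $F\in V_n\otimes K_w$ put
\[
Z(F)=\mathrm{div}(F)+n(O),\qquad \|F\|_w(Q)=|F(Q)|_w\exp(-n\lambda_w(Q)),
\]
and $\|F\|_w=\sup_Q\|F\|_w(Q)$. By the basic property of N\'eron functions \cite[Chapter 11, Theorem 1.1]{La83} there is a constant $c_w(F)$ with
\begin{equation}\label{cw}
\log\|F\|_w(Q)=c_w(F)-\sum_{P\in Z(F)}\lambda_w(Q-P).
\end{equation}
Sums over $Z(F)$ are taken with multiplicity. If $F\in V_n$, then $c_w(F)=0$ and $\|F\|_w=1$ for almost all $w$.

\begin{Lemma}\label{zeros}
For non-zero $F\in V_n$ we have $c_w(F)\leq\log\|F\|_w$ for all $w$, and
\[
\sum_{P\in Z(F)}\h(P)=\sum_wn_wc_w(F).
\]
\end{Lemma}

\begin{proof}
For the inequality we need the infimum over $Q$ of the sum in \eqref{cw} to be at most $0$. For archimedean $w$ this holds because $\lambda_w$ has mean zero. For finite $w$, each non-empty fibre of $r_w$ contains a point $Q$ with $i_w(Q-P)=0$ for all $P\in Z(F)$. This suffices if $L_w=0$. If $L_w>0$ we use in addition that $r_w$ has dense image and that $B$ has mean zero.

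For the identity, average \eqref{cw} over the conjugates of an algebraic point $Q\neq O$ outside $Z(F)$ and sum over $w$. The product formula gives
\[
\sum_wn_wc_w(F)=\sum_{P\in Z(F)}\h(Q-P)-n\h(Q).
\]
The points of $Z(F)$ add up to $O$, so the right side is $\sum_P\h(P)$.
\end{proof}

From now until the end of Section \ref{main}, $E$ has split multiplicative reduction at $v\mid p$. The uniformization at $v$ then identifies $E(L)$ with $L^\times/q^{\Z}$ for all algebraic extensions $L/K_v$, and $\ord_v(q)=N$. We write $r=r_v$ and regard the group $\mu_m$ of $m$-th roots of unity as a subgroup of $E[m]\subset E(\Kb)$. Put
\[
\kappa=\frac{\log|k(v)|}{dN},\qquad X_e=\{t\in\R/\Z:\ Nt\text{ has order at most }e\}.
\]
Then $n_vL_v=N^2\kappa$. A point $P$ lies in $\Me$ if and only if $K_v(\sigma P)/K_v$ has ramification index at most $e$ for all $\sigma\in G$. In particular $\Me$ is $G$-stable, and
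\begin{equation}\label{farey}
r(\Me)\subset X_e.
\end{equation}

\section{Auxiliary calculations}\label{aux}

We begin with the energy of measures on $X_e$. This set cuts the circle into arcs, which we call gaps. For $x\in X_e$ let $\omega(x)$ be the mean of the lengths of the gaps to the left and to the right of $x$. Then $\omega$ is a probability measure with positive rational weights. Let $\gamma$ be the sum of the cubes of the lengths of all gaps.

\begin{Lemma}\label{gaps}
We have $e^{-3}\leq N^2\gamma<27e^{-3}$ and
\[
\sum_{y\in X_e}\omega(y)B(x-y)=\gamma/6\qquad\text{for all }x\in X_e.
\]
Every probability measure $\mu$ on $X_e$ satisfies $\Phi(\mu)\geq\gamma/6$.
\end{Lemma}

\begin{proof}
Consider the function equal to $\gamma/6-(t-x)(x'-t)$ on each gap $[x,x']$. It is continuous with mean zero, and its second derivative as a distribution is $2-2\omega$. The same is true of $\sum_y\omega(y)B(t-y)$, so the two functions agree. This proves the identity. It gives $\Phi(\mu)=\Phi(\mu-\omega)+\gamma/6\geq\gamma/6$.

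The number $N^2\gamma$ is the sum of $(bb')^{-3}$ over neighbouring Farey fractions $a/b<a'/b'$ of order $e$ in $[0,1]$. The first term is $e^{-3}$. Each ordered pair $(b,b')$ occurs at most once, and $b+b'>e$. If the smaller denominator is $s$, the larger one exceeds $e/2$ and has at most $s$ possible values. Hence $N^2\gamma\leq2\sum_{s\geq1}s\,(se/2)^{-3}<27e^{-3}$.
\end{proof}

\begin{Lemma}\label{basis}
Let $\varepsilon>0$. For all large $n$ there is a basis $F_1,\dots,F_n$ of $V_n$ with $\sum_wn_w\log\max_i\|F_i\|_w\leq\varepsilon n$.
\end{Lemma}

\begin{proof}
Fix a Weierstrass equation over $K$, with discriminant $\Delta$ and division polynomials $\psi_m$. The elements $g_0=\psi_m^2$ and $g_1=\psi_m^2\cdot(x\circ[m])$ of $V_{2m^2}$ have disjoint divisors $Z(g_0)$ and $Z(g_1)$. From
\[
\lambda_w(mQ)=m^2\lambda_w(Q)-\log|\psi_m(Q)|_w+\tfrac{m^2-1}{12}\log|\Delta|_w
\]
we get $\|g_i\|_w=|\Delta|_w^{(m^2-1)/6}\|x^i\|_w$, where $1$ and $x$ are viewed in $V_2$. So $a=\sum_wn_w\log\max_i\|g_i\|_w$ does not depend on $m$.

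For $n>2m^2$ the map $V_n^2\to V_{n+2m^2}$, $(F,F')\mapsto g_0F+g_1F'$, has kernel isomorphic to $V_{n-2m^2}$. By counting dimensions it is onto. Hence $V_n$ is spanned by products $g_0^ig_1^{k-i}g$, with one $k\leq n/(2m^2)$ and with $g$ in a fixed basis of some $V_{n'}$, $n'\leq4m^2$. For a basis chosen among these products, the sum in the lemma is at most $|a|n/(2m^2)+O_m(1)$. Now choose $m$ large.
\end{proof}

The next lemma is due to Mello \cite{Me26}. So are the two ideas behind it: to follow about $\sqrt{\log D}$ multiples of the point by powers of the supersingular prime, and to use clusters of conjugates in the ramified case. Our arrangement replaces his congruences between resultants by a count of residue classes.

\begin{Lemma}\label{lehmer}
If $E$ has a supersingular place, there are effectively computable $c,C>0$ such that every non-torsion point $P$ of degree $D$ over $K$ satisfies
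\[
\h(P)\geq cD^{-1}\exp\bigl(-C\sqrt{\log3D}\,\bigr).
\]
\end{Lemma}

\begin{proof}
We may replace $K$ by a finite extension. So we assume that $E$ has good supersingular reduction $\widetilde E$ at $\pp$, and that the Frobenius endomorphism of $\widetilde E/k(\pp)$ is $[m]$, where $m$ is a power of the residue characteristic. Let $i$ be the multiple of $i_\pp$ for which a uniformizer of $K_\pp$ has value $1$, and write $n_\pp i_\pp=c_1i$. In the formal group, $[m](z)\equiv z^{m^2}$ modulo $\pp$. Hence
\begin{equation}\label{contract}
i(mR)\geq\min\{i(R)+1,\ m^2i(R)\}.
\end{equation}
Every geometric point of $\widetilde E$ has order prime to $m$. So every $Q\in E(\Kb_\pp)$ is uniquely a sum $T_Q+R_Q$, where $T_Q\in E(K_\pp^{nr})$ is torsion of order prime to $m$ and $R_Q$ reduces to $O$.

Divide the $D$ conjugates of $P$ into \emph{clusters} according to their reduction. Inertia preserves each cluster. If $Q$ lies in a cluster of size $s'$, then $R_Q$ has degree at most $s'$ over $K_\pp^{nr}$, and thus
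\begin{equation}\label{depth}
i(R_Q)\geq1/s'.
\end{equation}
Let $s$ be the least integer such that the clusters of size at most $s$ contain at least $D/2$ points. The clusters of size at least $s$ then also contain at least $D/2$ points. Let $\Omega$ be the set of reductions of the clusters of size at most $s$, and let $A=|\Omega|\leq D$. The set $\Omega$ is stable under Frobenius, that is, under $[m]$.

Let $\nu_a$ be the uniform probability measure on the conjugates of $m^aP$. It is the image of $\nu_0$ under $[m^a]$. Its support has at least $A$ points, because $[m]$ is injective on the points of $\widetilde E$. Choose $k\geq0$ with $s\leq m^{2k}\leq m^2s$. We apply Proposition \ref{energy} twice.

If $Q,Q'$ lie in one cluster of size $s'\geq s$, then $i(m^kQ-m^kQ')\geq s/s'$ by \eqref{contract} and \eqref{depth}. So the integral of $\min\{1,i(R-R')\}$ against $\nu_k\times\nu_k$ is at least $s/(2D)$. The diagonal contributes at most $1/A$. With $\delta=1/A$ we obtain
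\[
c_1\Bigl(\frac s{2D}-\frac1A\Bigr)\leq2m^2s\,\h(P)+C_0\frac{\log3D}A.
\]
Put $C_1=4(c_1+C_0)/c_1$. If $sA\geq C_1D\log3D$, this gives $\h(P)\geq c_1/(8m^2D)$. So we may assume $sA<C_1D\log3D$.

For $M\geq8$ let $\nu=\frac1M\sum_{a=M}^{2M-1}\nu_{k+a}$. The summands live on points of different heights, so we may take $\delta=1/(MA)$. If $Q$ lies in a cluster of size at most $s$, then $i(m^{k+a}R_Q)\geq a$, again by \eqref{contract} and \eqref{depth}. Moreover $m^{k+a}T_Q$ reduces into $\Omega$. Hence at least half of the mass of $\nu$ lies in $A$ cosets of the subgroup $\{i\geq M\}$. By the Cauchy--Schwarz inequality, the pairs of distinct points in a common coset have mass at least $1/(4A)-1/(MA)\geq1/(8A)$. Therefore
\[
\frac{c_1M}{8A}\leq2m^{4M}s\,\h(P)+C_0\frac{\log(3MD)}{MA}.
\]
Take $M=\lceil C_2\sqrt{\log3D}\,\rceil$, with the constant $C_2\geq 8$ so large that the last term is at most half of the left side. Then $\h(P)\geq c_1/(4m^{4M}sA)$, and the bound for $sA$ finishes the proof.
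\end{proof}

The last lemma is the source of the uniformity in Theorem \ref{B}. We follow the method of \cite{Mo95}. We use the theorem of Merel \cite{Me96}, made effective by Parent \cite{Pa99}: the order of a torsion point of an elliptic curve over a number field is effectively bounded in terms of the degree of that field.

\begin{Lemma}\label{isogeny}
If $\mu_m\subset E(\Kb)$ is $G$-stable, then $m$ is bounded by an effectively computable constant depending only on $K$ and $v$.
\end{Lemma}

\begin{proof}
Subgroups of $\mu_m$ are again stable. So it is enough to bound $m=\ell^k$, where $\ell$ is prime and either $k=1$ or $k\geq72d+2$. Let $\alpha$ be the character of $G$ on the subgroup $\mu_m$ of $E(\Kb)$, and let $\chi$ be the $\ell$-adic cyclotomic character. Put
\[
k'=\lceil k/2\rceil,\qquad M=24\cdot(24d)!,\qquad\theta=(\chi/\alpha)^M\bmod\ell^{k'}.
\]
We claim that $\theta$ is unramified at the finite places $w\nmid\ell$, and that on the inertia group at $w\mid\ell$ it equals $\chi^{b_w}$ for an integer $0\leq b_w\leq M$.

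The curve becomes semistable over a Galois extension $F/K_w^{nr}$ of degree dividing $24$. The group $J=\Gal(\Kb_w/F)$ contains the $24$th power of every inertia element. If $w\nmid\ell$, then $(\sigma-1)^2=0$ on $E[m]$ for $\sigma\in J$. So $\alpha\equiv1\bmod\ell^{k'}$ on $J$, as required. If $w\mid\ell$ and the reduction over $F$ is ordinary or multiplicative, then $(\sigma-1)(\sigma-\chi(\sigma))=0$ on $E[m]$. So $J$ is the union of the two subgroups on which $\alpha\equiv1$ and $\alpha\equiv\chi$ modulo $\ell^{k'}$. It must equal one of them, and we take $b_w=M$ or $b_w=0$.

Suppose that $w\mid\ell$ and that the reduction is supersingular. Let $\ord$ be the normalized valuation of $F$, and let $e_F=\ord(\ell)\leq24d$. Let $z_i$ be the formal parameter of $\ell^{k-i}T$, where $T$ generates our subgroup. Then $\ord z_1\leq e_F/(\ell-1)$ by \cite[IV.6.1]{Si86}, and
\[
\ord z_{i-1}\geq\min\{1+\ord z_i,\ \ell^2\ord z_i\}\qquad(2\leq i\leq k).
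\]
The valuation can drop by $1$ or more at most $e_F$ times. Thus $\ord z_k\leq e_F\ell^{-2(k-1-e_F)}$. But $[F(T):F]<\ell^k$ gives $\ord z_k>\ell^{-k}$. It follows that $k<3e_F+2$, and so $k=1$. Now $[F(T):F]$ divides $\ell-1$, so $\ord z_1=s/(\ell-1)$ with an integer $1\leq s\leq e_F$. For a primitive $\ell$-th root of unity $\zeta$, the element $z_1^{e_F}/(\zeta-1)^s$ is a unit, and $J$ fixes its residue. For $\sigma\in J$ the quotients $\sigma z_1/z_1$ and $\sigma(\zeta-1)/(\zeta-1)$ reduce to $\alpha(\sigma)$ and $\chi(\sigma)$. Hence $\alpha^{e_F}=\chi^s$ on $J$, and the claim holds with $b_w=M-Ms/e_F$.

On the decomposition group at $v$ we have $\alpha=\chi$. So $\theta$ is trivial there, and we take $b_v=0$ if $v\mid\ell$. As $M$ is even, $\theta$ is also trivial at the archimedean places. Let $h$ be the class number of $K$, and let $\beta$ generate the $h$-th power of the prime ideal of $v$. Artin reciprocity, applied to $\beta$, gives
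\[
\eta:=\prod_{w\mid\ell}\mathrm{Norm}_{K_w/\Q_\ell}(\beta)^{b_w}\equiv1\pmod{\ell^{k'}}.
\]
Here $\eta$ is a product of the images of $\beta$ under the $d$ embeddings of $K$, with exponents between $0$ and $M$. So it belongs to a finite set of algebraic integers depending only on $K$ and $v$. If some $b_w$ is positive, then $\eta$ is not an algebraic unit. In that case $\ell^{k'}$ divides the norm of $\eta-1\neq0$, and we are done.

Otherwise $\theta$ is everywhere unramified, so $\theta^h=1$. The image of $\chi/\alpha$ in $(\Z/\ell^{k'})^\times$ then has at most $2Mh$ elements. This character gives the action of $G$ on the cyclic subgroup $E[\ell^{k'}]/\mu_{\ell^{k'}}$ of the elliptic curve $E/\mu_{\ell^{k'}}$. That curve therefore has a point of order $\ell^{k'}$ over a field of degree at most $2Mhd$, and the theorem of Merel and Parent bounds $\ell^{k'}$.
\end{proof}

\section{Proofs of the main results}\label{main}

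By Lemma \ref{isogeny} there is a largest integer $m_E$ such that $\mu_{m_E}$ is $G$-stable, and it is bounded in terms of $K$ and $v$. The group $\mu_m$ is $G$-stable exactly when $m\mid m_E$. Theorems \ref{A} and \ref{B} follow from the next two statements.

\begin{Theorem}\label{heights}
Let $E$ have split multiplicative reduction at $v$. There are effectively computable $c,C>0$, depending only on $E$, $K$ and $v$, such that the following holds for all $e\geq1$.
\begin{itemize}
\item[i)] At most $Ce^3\log3e$ points of $\Me$ have height at most $\kappa/(48e^3)$.
\item[ii)] If $E$ has a supersingular place, then
\[
\h(P)\geq c\,e^{-3}\exp\bigl(-C\sqrt{\log3e}\,\bigr)\qquad\text{for all }P\in\Me\setminus E_{\rm tor},
\]
and the non-torsion points in i) form at most $\exp(C\sqrt{\log3e}\,)$ Galois orbits.
\item[iii)] Infinitely many non-torsion points of $\Me$ have height at most $3\kappa/e^3$.
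\end{itemize}
\end{Theorem}

\begin{Theorem}\label{torsion}
Let $E$ have split multiplicative reduction at $v\mid p$. For all $e\geq1$,
\[
\tfrac15N_0^2e^3\leq|E_{\rm tor}\cap\Me|\leq m_E\,\Theta\bigl(p(p-1)m_EN\bigr)\,N^2e^3.
\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{heights}]
Let $S$ be a non-empty finite $G$-stable set of points as in i), and let $\nu$ be the uniform measure on $S$. By \eqref{farey} and Lemma \ref{gaps},
\[
\tfrac12n_vL_v\Phi_v(\nu)\geq\frac{\kappa N^2\gamma}{12}\geq\frac{\kappa}{12e^3}.
\]
Proposition \ref{energy} gives $\kappa/(24e^3)\leq C_0\log(3|S|)/|S|$, and i) follows.

For ii) we only have to consider non-torsion points $P$ as in i). Such a point has degree $D\leq Ce^3\log3e$. Lemma \ref{lehmer} gives, with new constants,
\[
\frac{\kappa}{48e^3}\geq\h(P)\geq\frac cD\exp\bigl(-C\sqrt{\log3e}\,\bigr).
\]
Inserting the bound for $D$ yields the height estimate. Comparing the outer terms yields $D\gg e^3\exp(-C\sqrt{\log3e}\,)$, which together with i) bounds the number of orbits.

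To prove iii) we write down a function over $K_v$ whose zeros are distributed according to $\omega$, and approximate it by a function over $K$. We fix $e$ and put
\[
H=\frac{L_v\gamma}{12},\qquad\text{so that}\qquad n_vH<\frac{9\kappa}{4e^3}.
\]
Implied constants will not depend on the large integer $n$ below.

\emph{Step 1: a local divisor.} Let $\varpi$ be a uniformizer of $K_v$. Write each $x\in X_e$ as $a/(Nb)$, with $a,b$ coprime, $1\leq b\leq e$ and $0\leq a<Nb$. Take $n$ such that all the numbers $k_x=n\omega(x)/b$ are integers greater than $1$. Let $U_x$ be the set of $K_v$-conjugates of a root of unity of order $|k(v)|^{k_x}-1$. Its $k_x$ elements have distinct residues, none of which is in $k(v)$. Let $Z\subset E(\Kb_v)$ be the set of points represented by the solutions of
\[
u^b=\zeta\varpi^a\qquad(x\in X_e,\ \zeta\in U_x).
\]
This set is stable under $\Gal(\Kb_v/K_v)$. It has $n$ elements, of which $n\omega(x)$ lie in $r^{-1}(x)$. Each field $K_v(u)$ has ramification index at most $b\leq e$.

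Let $P_0=-\sum_{P\in Z}P\in E(K_v)$, and choose $F_0\in V_{n+1}\otimes K_v$ with $Z(F_0)=Z+(P_0)$. Since the residue of $\zeta$ is not in $k(v)$, we have $i_v(P-P')=0$ for all $P\in Z$ and $P'\in E(K_v)$.

Put $\rho=|p|_v^2$. To $P\in Z$, represented by $u$, attach the disc of points $Q=u(1+t)$ with $|t|_v\leq\rho$. Every root of unity $\xi\neq1$ satisfies $|1-\xi|_v>\rho$. So these discs are disjoint, and on the disc of $P$
\[
\sum_{P'\in Z(F_0)}i_v(Q-P')=-\sum_{\xi^b=1}\log|1-\xi(1+t)|_v=-\log|bt|_v.
\]
By \eqref{nonarch}, \eqref{cw} and Lemma \ref{gaps}, on this disc
\begin{equation}\label{disc}
\log\|F_0\|_v(Q)=c_v(F_0)-nH+\log|t|_v+O(1).
\end{equation}

\emph{Step 2: approximation.} Let $\varepsilon>0$. Let $F_1,\dots,F_{n+1}$ be a basis of $V_{n+1}$ from Lemma \ref{basis}, and put $A_w=\max_{i\geq 1}\|F_i\|_w$. By \eqref{disc} we can scale $F_0$ by a power of $\varpi$ so that
\begin{equation}\label{scale}
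c_v(F_0)=nH+\log A_v+O(1)\quad\text{and}\quad\|F_0\|_v(Q)\geq2A_v|t|_v/\rho
\end{equation}
on all the discs. Write $F_0=\sum_{i\geq1}a_iF_i$ with $a_i\in K_v$. By strong approximation there are $a_i'\in K$ with $|a_i'-a_i|_v\leq1$ that are integral at all other finite places. After adding integers of $K$ we have $|a_i'|_w=O(1)$ at the archimedean places. Then $F=\sum a_i'F_i\in V_{n+1}$ satisfies $\|F-F_0\|_v\leq A_v$. For $w\neq v$ we have $\|F\|_w\leq A_w$ if $w$ is finite, and $\|F\|_w=O(nA_w)$ otherwise.

\emph{Step 3: the zeros of $F$.} On the disc of $P$, the function $g(t)=t\,(F-F_0)/F_0$ is given by a convergent power series over $K_v(u)$. By \eqref{scale} it is bounded by $\rho/2$. By Weierstrass preparation, $t+g(t)=tF/F_0$ has exactly one zero in the disc, and this zero lies in $K_v(u)$. So $F\neq0$, and we have found $n$ distinct points of $Z(F)$, with the same images under $r$ as the points of $Z$. They form a set stable under $\Gal(\Kb_v/K_v)$, so the one remaining point of $Z(F)$ is in $E(K_v)$. As $Z(F)$ is defined over $K$, all its points belong to $\Me$.

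\emph{Step 4: their heights.} Choose $Q\neq O$ with $r(Q)=0$ and $i_v(Q-P)=0$ for all $P$ in $Z(F)$ and in $Z(F_0)$. For both functions the sum in \eqref{cw} is then $nH+O(1)$. By \eqref{scale} we get $\|F_0\|_v(Q)=O(A_v)$. Hence $\|F\|_v(Q)=O(A_v)$, and so $c_v(F)\leq nH+\log A_v+O(1)$. Lemma \ref{zeros} now gives
\[
\sum_{P\in Z(F)}\h(P)\leq n\,n_vH+\varepsilon(n+1)+O(\log n).
\]
For small $\varepsilon$ and large $n$ this is at most $5\kappa n/(2e^3)$. Then at least $n/6$ distinct points of $Z(F)$ have height at most $3\kappa/e^3$. Since $n$ can be arbitrarily large, and $\Me$ has only finitely many torsion points by i), this proves iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
We have $q=q_1^{N_0}$ with $q_1\in K_v^{nr}$. Suppose that $N_0T$ has order $b\leq e$, and let $u$ represent $T$. Then $u^b=\zeta q_1^a$ with $a\in\Z$ and $\zeta^{N_0}=1$, so $K_v(u)/K_v$ has ramification index at most $b$. The set of these $T$ is $G$-stable, hence contained in $\Me$. There are at least $6b^2/\pi^2$ points of exact order $b$, and $\sum_{b\leq e}b^2\geq e^3/3$. This gives the lower bound.

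For a torsion point $T$ let $T_\ell$ be its $\ell$-primary component. Let $o(T)$ be the order of $r(T)$, and put $o^*(T)=\max_{\sigma\in G}o(\sigma T)$. Then $o(T)=\prod_\ell o(T_\ell)$. The kernel of $r$ on $E_{\rm tor}$ consists of the roots of unity. So $o(T_\ell)$ equals the order of $T_\ell$ unless $\langle T_\ell\rangle$ contains $\mu_\ell$. By \eqref{farey}, multiplication by $N$ maps $E_{\rm tor}\cap\Me$ into
\[
W=\{T\in E_{\rm tor}:\ o^*(T)\leq e\}.
\]
With $n_0=p(p-1)m_EN$, it is therefore enough to prove $|W|\leq m_E\Theta(n_0)e^3$.

For each prime $\ell$ let $\ell^{a_\ell}$ be the exact power of $\ell$ in $m_E$. Choose $\tau_\ell\in G$ which does not stabilize $\mu_{\ell^{a_\ell+1}}$.

\emph{Step 1: primes not dividing $n_0$.} Let $\ell\nmid n_0$, and consider a pro-$\ell$ Sylow subgroup of the inertia group at $v$. Inertia acts on $E[\ell'^\infty]$ through a pro-$\ell'$ group if $\ell'\neq p$, and through a subgroup of $\Z_p\rtimes\Z_p^\times$ if $\ell'=p$. So the Sylow subgroup acts trivially on $E[\ell'^\infty]$ for all $\ell'\neq\ell$. As $\ell\nmid N$, it contains an element $\iota$ that acts on $E[\ell]$ as a transvection whose only stable line is $\mu_\ell$. Since $a_\ell=0$, the element $\tau_\ell\iota\tau_\ell^{-1}$ moves $\mu_\ell$. It still fixes all torsion points of order prime to $\ell$.

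Write a torsion point as $T=T'+T''$, where $T'=\sum_{\ell\mid n_0}T_\ell$. Choose $\sigma$ with $o(\sigma T')=o^*(T')$. For each $\ell\nmid n_0$ with $\mu_\ell\subset\langle\sigma T_\ell\rangle$, apply $\tau_\ell\iota\tau_\ell^{-1}$ to $\sigma T$. The resulting conjugate shows that $o^*(T)$ is at least $o^*(T')$ times the order of $T''$. For every $y>0$ there are at most $y^3$ points of order at most $y$. Hence
\begin{equation}\label{count}
|W|\leq e^3\sum_{T'}o^*(T')^{-3},
\end{equation}
where $T'$ runs through $\bigoplus_{\ell\mid n_0}E[\ell^\infty]$.

\emph{Step 2: primes dividing $n_0$.} A maximum is at least a mean, and $d\sigma$ is invariant. Thus
\[
\log o^*(T')\geq\int_G\log o(\sigma T')\,d\sigma=\frac12\sum_{\ell\mid n_0}\int_G\log\bigl(o(\sigma T_\ell)\,o(\tau_\ell\sigma T_\ell)\bigr)\,d\sigma.
\]
Apply Jensen's inequality to each integral on the right and sum over $T'$. Since every $\sigma$ permutes $E[\ell^\infty]$, we get
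\[
\sum_{T'}o^*(T')^{-3}\leq\prod_{\ell\mid n_0}\ \sum_{T\in E[\ell^\infty]}\bigl(o(T)\,o(\tau_\ell T)\bigr)^{-3/2}.
\]
By the choice of $\tau_\ell$, the homomorphism $T\mapsto(r(T),r(\tau_\ell T))$ on $E[\ell^\infty]$ has kernel $\mu_{\ell^{a_\ell}}$. So the factor at $\ell$ is at most
\[
\ell^{a_\ell}\Bigl(\sum_{k\geq0}\ell^k\ell^{-3k/2}\Bigr)^2=\ell^{a_\ell}(1-\ell^{-1/2})^{-2}.
\]
The product of these numbers is $m_E\Theta(n_0)$, and \eqref{count} completes the proof.
\end{proof}

\section{Corollaries and further results}\label{further}

The reduction at $v$ need not be split multiplicative. What matters is that $j$ is not integral there.

\begin{Corollary}\label{twist}
Suppose only that $N=\ord_v(j^{-1})>0$. Then Theorems \ref{A} and \ref{B} remain true for $e\geq2$, with $\frac15$ replaced by $\frac1{135}$.
\end{Corollary}

\begin{proof}
Some quadratic twist $E'/K$ of $E$ has split multiplicative reduction at $v$. The two curves are isomorphic over an extension of degree at most $2$. The isomorphism preserves heights, and under it
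\[
M^{E'}_{\lfloor e/2\rfloor}(v)\subset\Me\subset M^{E'}_{2e}(v).
\]
Apply the theorems to $E'$, and note that $\lfloor e/2\rfloor\geq e/3$.
\end{proof}

Let $x$ be a Weierstrass coordinate on $E$ over $K$, and let $f$ be the Latt\`es map with $f\circ x=x\circ[m]$, where $m\geq2$. Denote its canonical height by $\widehat h_f$ and its set of preperiodic points by $\PrePer(f)$. Let $M_e(v)$ be the set of $\alpha\in\Kb$ such that all ramification indices of $K(\alpha)/K$ above $v$ are at most $e$.

\begin{Corollary}
Suppose that $N>0$. For $e\geq 2$,
\[
|\PrePer(f)\cap M_e(v)|\leq C(K,v)\,\Theta(N)N^2e^3,
\]
and the exponent of $e$ cannot be lowered. If $E$ has a supersingular place, then the infimum of $\widehat h_f$ on $M_e(v)\setminus\PrePer(f)$ satisfies bounds of the form given in Theorem \ref{A}.
\end{Corollary}

\begin{proof}
We have $\widehat h_f\circ x=2\h$ and $\PrePer(f)=x(E_{\rm tor})$. Moreover $x$ has degree two, so $\Me\setminus\{O\}\subset x^{-1}(M_e(v))\subset M^E_{2e}(v)$. Now use Corollary \ref{twist}.
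\end{proof}

Finally we drop the supersingular place, at the cost of one power of $e$. We use the theorem of David \cite{Da97}: if $j$ is not an algebraic integer, there is $c>0$ such that every non-torsion point of degree $D$ over $K$ has height at least $cD^{-15/8}(\log2D)^{-2}$.

\begin{Proposition}\label{four}
Suppose that $N>0$. There is $c>0$, depending only on $E$, $K$ and $v$, such that $\h(P)\geq c\,e^{-4}$ for all $e\geq1$ and all $P\in\Me\setminus E_{\rm tor}$.
\end{Proposition}

\begin{proof}
By twisting we may assume that the reduction is split multiplicative. The sets $\Me$ increase with $e$, so we may also assume that $Y=Ne$ is large. Implied constants do not depend on $e$ or $P$. Put $s_n=\int_G\exp(2\pi\sqrt{-1}\,n\,r(\sigma P))\,d\sigma$.

Fix a smooth function $\varphi$ with support in $(0,1)$ and integral $1$. By \eqref{farey}, the periodization of $Y\varphi(Yt)$ vanishes at every $r(\sigma P)$. Hence $\sum_{n\neq0}\widehat\varphi(n/Y)s_n=-1$. Put $a_n=(1+|n|/Y)^{-100}$. Then $|\widehat\varphi(n/Y)|\ll a_n$, and the sum of the $a_n$ with $n>Y^{21/20}$ tends to $0$ as $Y$ grows. Sorting the remaining $s_n$ by quadrant, we find a set $J$ of positive integers $n\leq Y^{21/20}$ with $|\sum_{n\in J}a_ns_n|\gg1$.

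Let $\nu_n$ be the uniform probability measure on the conjugates of $nP$. These measures have disjoint supports. Let $D$ be the least degree of the points $nP$ with $n\in J$, and put
\[
A=\sum_{n\in J}a_n\leq Y,\qquad\nu=\frac1A\sum_{n\in J}a_n\nu_n.
\]
The term $k=1$ in \eqref{fourier} gives $\Phi_v(\nu)\gg A^{-2}$. The mean height under $\nu$ is $\ll Y^3\h(P)/A$. Apply Proposition \ref{energy} with $\delta=\min\{1,1/(AD)\}$ and multiply by $A^2$. This gives
\[
1\ll Y^4\,\h(P)+\frac{Y\log(3YD)}{D}.
\]
So either $\h(P)\gg Y^{-4}$, or $D\ll Y\log Y$. In the second case we apply David's theorem to a point $nP$ of degree $D$, and obtain
\[
\h(P)\gg Y^{-21/10-15/8}(\log Y)^{-4}\gg Y^{-4}.\qedhere
\]
\end{proof}

\end{document}
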